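\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Spin glasses with random signs]{Hardness of approximation for spin glasses with random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the free energy of the $\pm J$ Edwards-Anderson spin glass remains hard to approximate when the
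signs of the couplings are drawn independently at random. At all sufficiently low temperatures, and for any
bias of the signs including the symmetric one, it is NP-hard to approximate the quenched free energy of a graph
of maximum degree three to within a constant per vertex. Unless ${\rm NP}={\rm RP}$, no efficient algorithm can,
for typical signs on every such graph, estimate the partition function or the number of ground states to within
a small exponential factor, or sample approximately from the Gibbs measure. The proof uses replica symmetry
breaking to make the free energy compute the independence number of an arbitrary cubic graph.
\end{abstract}

\maketitle

\section{Introduction}

In the $\pm J$ spin glass of Edwards and Anderson \cite{EA} one attaches independent signs $J_e$ to the edges of
a finite graph $G$, each equal to $+1$ with probability $p$, and forms the partition function and quenched free energy
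\[
Z_\beta(G,J)=\sum_{\sigma\in\{\pm1\}^{V(G)}}\exp\Big(\beta\sum_{uv\in E(G)}J_{uv}\sigma_u\sigma_v\Big),
\qquad F_\beta(G)=\Eb\log Z_\beta(G,J).
\]
Spin glasses have been a standard source of hard computational problems since the work of Barahona \cite{Bar}.
For the ferromagnet ($p=1$) Jerrum and Sinclair gave an efficient approximation algorithm on all graphs
\cite{JS}. For the antiferromagnet ($p=0$) even a rough approximation is hard at low temperature on graphs of
bounded degree, by theorems of Sly and Sun \cite{SS} and of Galanis, \v Stefankovi\v c and Vigoda \cite{GSV}.
All of these hardness results depend on the signs being prescribed.

It is natural to ask whether the hardness survives when the signs are random, as they are in the definition of
the model. To our knowledge this has remained open, even if one is free to choose the graph. Gamarnik and
K\i z\i lda\u g proved average-case hardness for the Sherrington-Kirkpatrick (SK) model \cite{GK}, but their result
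concerns exact evaluation. The lower bounds for approximate sampling in \cite{AMS,HPP} apply to the restricted class of
stable algorithms.

The goal of this paper is to show that the hardness does survive. For every $p\in(0,1)$ we produce
$\beta_0,c>0$ such that, for each $\beta\ge\beta_0$, it is NP-hard to approximate $F_\beta(G)$ to within $c|V(G)|$
on graphs of maximum degree three (Theorem~\ref{T-hard}). The same holds for the expected logarithm of the
number of ground states. Unless ${\rm NP}={\rm RP}$, it follows that neither estimating $\log Z_\beta(G,J)$ nor
sampling from the Gibbs measure can be done efficiently for most $J$ on every $G$ (Theorem~\ref{T-average}).

It is instructive to compare the symmetric case $p=1/2$ with the antiferromagnet. The reductions in
\cite{DFJ,Sly,SS} use bipartite gadgets with two phases, which are told apart by their magnetization. With
symmetric signs all spin configurations have the same energy distribution, and so no phase can be specified in
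advance. Moreover, random signs are known to erase much of the structure of the graph. Balanced multi-species Ising
models have the free energy of a single-species model \cite{CIM}, and on vertex-transitive graphs of large degree
one recovers the free energy of the SK model \cite{EAdim}. Our phases will therefore be defined relative to the
disorder.

The key is to use a spin glass as a resource. A \emph{terminal} is a large SK model whose Gaussian external field
is supplied in part by a few extra spins, called \emph{gates}. Each gate is held in place by a field of fixed
strength. Reversing a gate changes the free energy of a terminal by a bounded random amount, and if there are
exponentially many gates then it can pay to reverse the best one, as in Derrida's random energy model \cite{Der}.
Part of the gain comes from the freedom to choose among the pure states of the terminal. This part cannot be
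collected over and over, and so gates which share terminals repel each other. By placing gates at the vertices of
a cubic graph $\Gamma$ and terminals on its edges we obtain a system whose free energy is, up to a small error, an
affine function of the independence number of $\Gamma$.

We begin in Section~\ref{S-overlap} with the facts that we need about the SK model. The argument for replica
symmetry breaking follows Pastur and Shcherbina \cite{PS}. In Section~\ref{S-terminal} we construct the terminals.
That a large SK model can absorb the fields of the gates is a form of the stochastic stability of Aizenman and
Contucci \cite{AC}. To control the pure states we use the Ghirlanda-Guerra identities \cite{GG} together with the
standard perturbation and urn arguments \cite[Chs.\ 2 and 3]{Pan}, with the difference that the perturbation has to be
built out of pair interactions. The repulsion is established in Section~\ref{S-moments} through an estimate on fractional
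moments, and in Section~\ref{S-independent} we use it to compute the independence number. In Section~\ref{S-unit} we
remove the fields and weights, the latter by series-parallel replacements of the kind familiar from \cite{GJ}.
Finally, the hardness theorems are deduced in Section~\ref{S-hard}.

We stress that it is the signs which are random here, while the graph is chosen by the reduction. We prove nothing about
lattices or random graphs. The method also does not reach Gaussian couplings or the ground state energy (see
Problem~\ref{P-open}), and it gives no explicit values for $\beta_0$ and $c$.

We close the introduction with some conventions. We write $|G|$ for the number of vertices of a graph and
$\alpha(G)$ for its independence number, and \emph{cubic} means simple and $3$-regular. We let $Z_\infty(G,J)$
be the number of maximizers of $\sum J_{uv}\sigma_u\sigma_v$ and set $F_\infty(G)=\Eb\log Z_\infty(G,J)$.

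A \emph{network} $N$ is a finite loopless multigraph, whose edges we call \emph{bonds}, together with finitely many
\emph{fields}, each of which is attached to a vertex. The bonds and fields carry independent symmetric integrable random
variables $K_e$ and $K_f$. We set
\[
Z(N)=\sum_\sigma\exp\Big(\sum_{e=uv}K_e\sigma_u\sigma_v+\sum_{f\text{ at }u}K_f\sigma_u\Big),\qquad F(N)=\Eb\log Z(N).
\]
A bond or field has \emph{type} $\pm w$ if its variable is uniform on $\{w,-w\}$. Changing one variable by
$\delta$ changes $\log Z(N)$ by at most $|\delta|$. Reversing the signs of all the variables at a vertex leaves
$Z(N)$ unchanged. By such \emph{gauge transformations} we can make one chosen field at each of several vertices
positive, or the bonds of a forest positive, without changing the joint law of the other variables.

For a random probability measure $\nu$ we write $\la\cdot\ra$ for the average over independent samples
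$\sigma^1,\sigma^2,\dots$ from $\nu$, called replicas. The \emph{tilt} of $\nu$ by a positive function $Y$ is the
measure $Y\nu/\la Y\ra$. The overlap $R(\sigma,\sigma')$ is $\sigma\cdot\sigma'/n$ on $\{\pm1\}^n$ and is the inner
product on the unit ball of a Hilbert space. The \emph{overlap array} of $\nu$ consists of the variables
$R_{ll'}=R(\sigma^l,\sigma^{l'})$ for $l\ne l'$, under the law which averages over $\nu$ as well. Finally, $z$ denotes
a standard Gaussian variable.

\section{Overlaps}\label{S-overlap}

We will repeatedly use the following standard continuity principle (cf.\ \cite[Thm.\ 1.3]{Pan}).

\begin{lemma}\label{L-sampling}
For each $n$ let $\nu_n$ be a random probability measure on a space with an overlap, and let $Y_n$ be a random
function with values in $(0,\infty)^k$ whose coordinates $Y$ satisfy $\Eb\la Y^2+Y^{-1}\ra\le C$. Suppose that the
overlap array and the sequence $(\log Y_n(\sigma^l))_l$ converge jointly in distribution. Then
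\begin{enumerate}
\item[(i)] the law of the vector $\log\la Y_n\ra$ converges in the $L^1$-Wasserstein distance,
\item[(ii)] if $k=1$, the overlap array of the tilt of $\nu_n$ by $Y_n$ converges in distribution.
\end{enumerate}
In both cases the limit depends only on the given limiting distribution.
\end{lemma}

\begin{proof}
The average of a coordinate $Y$ over $M$ replicas is within $(C/M)^{1/2}$ of $\la Y\ra$ in $L^2$, and
$\Pb(\la Y\ra\le\delta)\le C\delta$ by Jensen's inequality. Thus $\log\la Y\ra$ is approximated in probability,
uniformly in $n$, by a continuous function of finitely many of the $\log Y(\sigma^l)$. As
$\Eb e^{|\log\la Y\ra|}$ is bounded we obtain (i).

For (ii), let $f$ be a continuous function of the overlaps of $r$ replicas. Its tilted average is
$\la f\,Y(\sigma^1)\cdots Y(\sigma^r)\ra/\la Y\ra^r$. The numerator is approximated in probability by an average
over $M$ disjoint $r$-tuples of replicas, since this average has conditional variance at most
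$\|f\|_\infty^2\la Y^2\ra^r/M$. The quotient is bounded by $\|f\|_\infty$, and so its expectation converges.
\end{proof}

Given independent standard Gaussians $g_i$ and $g_{ii'}$, define on $\{\pm1\}^n$ the functions
\[
H_1(\sigma)=\sum_ig_i\sigma_i,\qquad H_2(\sigma)=n^{-1/2}\sum_{i<i'}g_{ii'}\sigma_i\sigma_{i'} .
\]
Their covariances are $nR$ and $(nR^2-1)/2$, and the variables $\max_\sigma|H_a(\sigma)|/n$ are bounded in $L^2$.
For $\tau,h\in\Rb$ let $\nu_n$ be the probability measure proportional to $\exp(hH_1+\tau H_2)$, and let $p_n(\tau,h)$ be
$n^{-1}$ times the logarithm of the normalizing constant. The functions $\Eb p_n$ are convex and uniformly
Lipschitz. From now on we restrict $n$ to a subsequence along which they converge locally uniformly to a function
$\cP$.

Let $\tau>0$ and $h>1$, and suppose that $\cP$ is differentiable at $(\tau,h)$. Define $q_1$ and $q_2$ by
\[
\partial_h\cP=h(1-q_1),\qquad \partial_\tau\cP=\tau(1-q_2)/2 .
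\]
Since $|\partial_h\cP|\le\Eb|z|\le1$, we have $q_1>0$.

\begin{lemma}\label{L-identities}
Under $\Eb\nu_n$ we have $H_1/n\to\partial_h\cP$ and $H_2/n\to\partial_\tau\cP$ in probability. If $U$ is a
centred Gaussian function on $\{\pm1\}^n$ which is independent of $H_1,H_2$ and has variance bounded
independently of $n$, then for the tilt of $\nu_n$ by $e^U$ and $a=1,2$ we have
\begin{equation}\label{E-two}
\Eb\la R_{12}^a\ra\to q_a,\qquad 2\Eb\la R_{12}^aR_{13}^a\ra-\Eb\la R_{12}^{2a}\ra\to q_a^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the Gaussian Poincar\'e inequality $p_n$ has variance $O(1/n)$. We have
$n^{-1}\log\la e^{tH_1}\ra=p_n(\tau,h+t)-p_n(\tau,h)$, and similarly for $H_2$. The first assertion thus follows
from Chernoff's bound and the differentiability of $\cP$.

The tilted measure of a set $A$ is at most $\nu_n(A)^{1/2}\la e^{2U}\ra^{1/2}\la e^{-U}\ra$. Hence the convergence
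also holds under the tilted measure, both in probability and, by uniform integrability, in $L^1$. For a function $f$ of the overlaps of $r$
replicas, Gaussian integration by parts gives
\[
\frac1n\Eb\la fH_a(\sigma^1)\ra=c_a\,\Eb\Big\la f\Big(1+\sum_{l=2}^rR_{1l}^a-rR_{1,r+1}^a\Big)\Big\ra,
\]
where $c_1=h$ and $c_2=\tau/2$. Now take $r=1$ and $f=1$, and then $r=2$ and $f=R_{12}^a$.
\end{proof}

In particular $q_2\ge q_1^2$.

\begin{lemma}\label{L-rsb}
There is a point $(\tau,h)$ as above at which $q_2>q_1^2$.
\end{lemma}

\begin{proof}
Suppose not. Then at each such point $R_{12}$ tends to $q=q_1$ in probability. Let $\la\cdot\ra'$ refer to the Gibbs measure
obtained by deleting the last spin, and put
$V(\sigma)=\tau n^{-1/2}\sum_{i<n}g_{in}\sigma_i+hg_n$. For a nonnegative function $f$ of the first $n-1$ spins of two
replicas we have $\la f\ra'\le(\la\cosh V\ra')^2\la f\ra$. Hence the overlap also tends to $q$ under
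$\Eb\la\cdot\ra'$. Set $r=\tau^2q+h^2$. Lemma~\ref{L-sampling} shows that
$\la\sigma_n\ra=\la\sinh V\ra'/\la\cosh V\ra'$ converges in law to $\tanh(\sqrt r z)$. Since
$\Eb\la R_{12}\ra=\Eb\la\sigma_n\ra^2$, we get $q=T(r)$, where $T(r)=\Eb\tanh^2(\sqrt rz)$.

As $T(r)/r$ is nonincreasing, the equation $\tau^2T(r)/r+h^2/r=1$ has a unique solution $r$, and this is smooth in
$(\tau,h)$. The function
\[
\cP_0=\Eb\log2\cosh(\sqrt rz)+\tau^2(1-q)^2/4
\]
has partial derivatives $\partial_h\cP_0=h(1-q)$ and $\partial_\tau\cP_0=\tau(1-q^2)/2$. It therefore has the same gradient as
$\cP$ almost everywhere. The two functions agree at $\tau=0$, and so $\cP=\cP_0$ for $\tau>0$ and $h>1$.

The entropy of $\nu_n$ is nonnegative. Hence, writing $Y=\sqrt rz$,
\[
0\le\cP-h\partial_h\cP-\tau\partial_\tau\cP=\Eb(\log2\cosh Y-Y\tanh Y)-\tau^2(1-q)^2/4 .
\]
Let $h=2$ and $\tau\to\infty$. Since $q\ge T(4)>0$ we have $r\to\infty$, so that $q\to1$, $r\sim\tau^2$ and
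$\tau(1-q)\to\sqrt{2/\pi}$. The right side thus tends to $-1/(2\pi)$, a contradiction.
\end{proof}

We fix such a point $(\tau,h)$ for the rest of the paper and set
\[
v=q_2-q_1^2\in(0,1].
\]
Passing to a further subsequence, we may assume that the overlap array of $\nu_n$ converges in distribution.

\section{Terminals}\label{S-terminal}

\begin{definition}
Let a finite set of \emph{gates} $j$ be given, each with a \emph{strength} $s_j>0$. Suppose that some of them are
declared \emph{internal} and are given parameters $\eps_j\in(0,1]$. The others are called \emph{external}. For
large $n$, the associated \emph{terminal} $T$ of size $n$ is the following network on the gates and $n$ further
vertices. Any two of the $n$ vertices are joined by a centred Gaussian bond of variance $\tau^2/n$. Each of them has a
centred Gaussian field of variance $h^2-\sum_js_j/(4n)$, and is joined to each gate $j$ by a centred Gaussian bond of variance $s_j/(4n)$.
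An internal gate has a field of type $\pm B_j$, where $2B_j=s_jq_1/2-\log\eps_j$. An external gate has no field.

For a set $S$ of external gates, write $Z_T(S)$ for the partition function in which the spins of the gates in $S$
are fixed to be $-1$ and those of the other external gates are fixed to be $+1$.
\end{definition}

Given further independent standard Gaussians $\tilde g_{ji}$, put
\[
W_j(\sigma)=\exp\Big(\sqrt{s_j/n}\sum_i\tilde g_{ji}\sigma_i-s_j/2\Big),\qquad
Y=\prod_{j\text{ internal}}(1+\eps_jW_j).
\]
The next lemma says that, although the gates are part of the system, they act on it like independent fields.

\begin{lemma}\label{L-absorb}
Fix the gates and their parameters. Then $T$ can be coupled with $\nu_n$ and the $\tilde g_{ji}$ in such a way
that, for every set $S$ of external gates,
\[
\log\frac{Z_T(S)}{Z_T(\emptyset)}-\frac{q_1}2\sum_{j\in S}s_j-\log\frac{\la Y\prod_{j\in S}W_j\ra}{\la Y\ra}\to0
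\]
in $L^1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Gauge the fields of the internal gates to be positive. Let $K_{ji}$ be the bond between gate $j$ and vertex $i$.
When all gate spins equal $+1$, the total field $b_i$ at $i$ has variance $h^2$. We may thus take
$b_i=hg_i$, so that the $n$ spins have law $\nu_n$. Reversing gate $j$ multiplies the weight of $\sigma$ by
$e^{X_j(\sigma)}$, where $X_j(\sigma)=-2\sum_iK_{ji}\sigma_i$, and in addition by $e^{-2B_j}$ if $j$ is internal.

Regressing $K_{ji}$ on $b_i$ gives
\[
X_j(\sigma)=-\frac{s_j}{2h}\,\frac{H_1(\sigma)}n+\frac1{\sqrt n}\sum_{j',i}A_{jj'}\tilde g_{j'i}\sigma_i ,
\]
where the $\tilde g_{ji}$ are independent of $H_1,H_2$, and $A$ is the positive square root of the matrix
$(s_j\delta_{jj'}-s_js_{j'}/(4nh^2))$. By Lemma~\ref{L-identities}, it follows that
$X_j-\log W_j-s_jq_1/2\to0$ in probability under $\Eb\nu_n$. All exponential moments of $X_j$ and $\log W_j$ are
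bounded in $n$, because $|H_1|/n\le(n^{-1}\sum g_i^2)^{1/2}$.

Summing over the internal gates, we find that $Z_T(S)$ is a factor independent of $S$ times
\[
\Big\la\prod_{j\text{ internal}}(1+e^{X_j-2B_j})\prod_{j\in S}e^{X_j}\Big\ra .
\]
Replacing each $e^{X_j}$ by $e^{s_jq_1/2}W_j$ changes the integrand by $o(1)$ in $L^2(\Eb\nu_n)$. The lemma now follows from the
inequality $|\log\la f\ra-\log\la f'\ra|\le\la|f-f'|\ra\la1/f+1/f'\ra$.
\end{proof}

For any fixed family of internal gates, Lemma~\ref{L-sampling} shows that the overlap array of the tilt of $\nu_n$
by $Y$ has a limiting law. Write $\cK$ for the closure of the set of all these laws. For $k\ge1$ put
$\xi_k(R)=e^{kR}-1$.

\begin{lemma}\label{L-gauss}
Let $c_1,\dots,c_I>0$, and let $U$ be a centred Gaussian function with covariance $\sum_kc_k\xi_k(R)$ which is independent of
$\nu_n$. Then the law of the overlap array of the tilt of $\nu_n$ by $e^U$ converges to an element of $\cK$.
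\end{lemma}

\begin{proof}
Let $M\ge4\max c_k$. For each $k$ take $M$ internal gates of strength $k$, with
$\eps_j/(1+\eps_j)=\lambda_j$, where $\lambda_j=\sqrt{c_k/M}\le1/2$. Then $Y$ is proportional to $Y_M=\prod_j(1+\lambda_j(W_j-1))$.
For a gate of strength $k$, the function $W_j-1$ is centred and has covariance $\xi_k(R)$.

Since $(1+u)^{-1}\le1-u+2u^2$ for $u\ge-1/2$, both $\Eb Y_M(\sigma)^2$ and $\Eb Y_M(\sigma)^{-1}$ are bounded
uniformly in $M$ and $n$. Expand $\log(1+u)$ to second order and apply the central limit theorem. This shows that the finite-dimensional
distributions of $\log Y_M$ approach those of $U-\frac12\sum_kc_k\xi_k(1)$ as $M\to\infty$, uniformly in the
overlaps of the points involved. By Lemma~\ref{L-sampling}, along any sequence with $M,n\to\infty$ the tilts by
$Y_M$ and by $e^U$ have the same limiting overlap array. Letting $n$ grow sufficiently fast with $M$, we see that its
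law belongs to $\cK$.
\end{proof}

A law $Q$ of overlap arrays satisfies the \emph{Ghirlanda-Guerra identities} if
\begin{equation}\label{E-GG}
r\,Q\big(f\psi(R_{1,r+1})\big)=Q(f)\,Q(\psi(R_{12}))+\sum_{l=2}^rQ\big(f\psi(R_{1l})\big)
\end{equation}
for all $r\ge1$, all bounded measurable functions $f$ of the overlaps of the first $r$ replicas, and all bounded measurable
$\psi$. It is enough to verify this for continuous $f$ and $\psi=\xi_k$, since the $\xi_k$ and the constants span a
dense subspace of $C[-1,1]$.

\begin{lemma}\label{L-GG}
There is a random law $Q$ such that $\Eb Q\in\cK$ and, almost surely, $Q$ satisfies \eqref{E-GG}, $Q(R_{12})=q_1$
and $Q(R_{12}^2)=q_2$.
\end{lemma}

\begin{proof}
Fix $I$, and let $u_1,\dots,u_I$ be independent centred Gaussian functions with covariances $\xi_k(R)$. For $A\ge1$ and
$t\in[1,2]^I$ put $U=\sqrt A\sum_kt_ku_k$. We first condition on $\nu_n$, and let $\la\cdot\ra$ refer to its tilt by
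$e^U$. The constants $C$ will depend only on $I$.

Consider $\theta=\log\int e^U\,d\nu_n$ as a convex function of one coordinate $t_k\in[0,3]$. Then
$\theta'=\sqrt A\la u_k\ra$ and $\theta''=A\la(u_k-\la u_k\ra)^2\ra$. Integration by parts gives
$0\le\Eb\theta'\le CA$, whence $\int_1^2\Eb\la(u_k-\la u_k\ra)^2\ra\,dt_k\le C$. The variance of $\theta$ is at most $CA$, and so by
convexity, for $0<\delta\le1$,
\[
\Eb|\theta'(t_k)-\Eb\theta'(t_k)|\le C\sqrt A/\delta+\Eb\theta'(t_k+\delta)-\Eb\theta'(t_k-\delta).
\]
Integrating with $\delta=A^{-1/4}$, we find that
\[
\Delta_n(t)=A^{-1/2}\sum_k\Eb\big\la|u_k-\Eb\la u_k\ra|\big\ra
\]
has average at most $CA^{-1/4}$ over $[1,2]^I$. Let $Q_n$ be the conditional law of the tilted overlap array given
$\nu_n$. Integrating by parts in $\Eb\la fu_k(\sigma^1)\ra-\Eb\la f\ra\Eb\la u_k\ra$ shows that $Q_n$ satisfies
\eqref{E-GG} for $\psi=\xi_k$, $k\le I$, up to an error of $\|f\|_\infty\Delta_n(t)$.

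Now average over $\nu_n$. By Fatou's lemma we can choose $A$ and $t$, independent of $n$, such that
$\Eb\Delta_n(t)\le1/I$ for infinitely many $n$. Take a limit in distribution of the $Q_n$ along these $n$. Then
take a subsequential limit $Q$ of the resulting random laws as $I\to\infty$. This $Q$ satisfies \eqref{E-GG} almost surely, and
$\Eb Q\in\cK$ by Lemma~\ref{L-gauss}.

For $a=1,2$, it follows from \eqref{E-two} that $\Eb Q(R_{12}^a)=q_a$ and
$\Eb Q(2R_{12}^aR_{13}^a-R_{12}^{2a})=q_a^2$. By \eqref{E-GG} the second expectation equals $\Eb[Q(R_{12}^a)^2]$.
Hence $Q(R_{12}^a)=q_a$ almost surely.
\end{proof}

By the Dovbysh-Sudakov theorem \cite[Thm.\ 1.7]{Pan}, every limit in distribution of overlap arrays is the overlap array of a
random probability measure on the unit ball of a separable Hilbert space. Let $\mu$ be such a measure for the law
$\Eb Q$. Define
\[
q_*=\sup_{x\in\operatorname{supp}\mu}\|x\|^2,\qquad w(x)=\mu\{x':x\cdot x'\ge q_*-v/16\}.
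\]
Let $g_1,g_2,\dots$ now denote independent isonormal Gaussian processes on the Hilbert space, independent of $\mu$. For
$s>0$ and a finite set $S$ of indices put
\begin{equation}\label{E-ideal}
Z_\mu(S)=\int\exp\Big(\sqrt s\sum_{j\in S}g_j(x)-\frac{s|S|}2\|x\|^2\Big)\,d\mu(x).
\end{equation}

\begin{proposition}\label{P-terminal}
The random measure $\mu$ has the following properties.
\begin{enumerate}
\item[(i)] $\Eb\iint x\cdot x'\,d\mu(x)\,d\mu(x')=q_1$, and $q_*\ge q_1+v/2$ almost surely.
\item[(ii)] Almost surely there is a $\gamma>0$ such that $\int w^{-\gamma}\,d\mu<\infty$.
\item[(iii)] For all $s,\delta>0$ and every integer $d\ge1$ there are a terminal $T$ with $d$ external gates of strength $s$ and a
coupling such that
\[
\Eb\max_{S\subseteq\{1,\dots,d\}}\Big|\log\frac{Z_T(S)}{Z_T(\emptyset)}-\frac{sq_1}2|S|-\log Z_\mu(S)\Big|\le\delta .
\]
\end{enumerate}
\end{proposition}

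\begin{proof}
The first assertion in (i) is the equality $\Eb Q(R_{12})=q_1$. Almost surely $q_*=\sup_{l\ne l'}R_{ll'}$, and the
value of $w$ at the $l$th replica is the frequency of those $l'$ with $R_{ll'}\ge q_*-v/16$. Thus $q_*$ and
$\int w^{-\gamma}d\mu$ are functions of the overlap array. It therefore suffices to prove the rest of (i), and (ii), for
a fixed law $Q$ with the properties in Lemma~\ref{L-GG}.

Let $q$ be the largest point in the support of $R_{12}$ under $Q$. Let $q'<q$ and $\rho=Q(R_{12}\ge q')>0$.
Apply \eqref{E-GG} with $\psi=1_{[q',1]}$ and with $f$ the indicator of the event that $R_{1l}<q'$ for $2\le l\le r$. By induction we get
\[
Q(R_{1l}<q'\text{ for }2\le l\le M+1)=\prod_{r=1}^M(1-\rho/r)\le M^{-\rho}.
\]
In particular $q_*=q$ almost surely. Integrating the inequality $(q-R_{12})(1+R_{12})\ge0$ gives
$(q-q_1)(1+q_1)\ge v$, which proves (i). For $q'=q-v/16$ the display says that $\Eb\int(1-w)^Md\mu\le M^{-\rho}$.
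Hence $\Eb\mu\{w\le1/M\}\le4M^{-\rho}$ for $M\ge2$, and so $\Eb\int w^{-\gamma}d\mu<\infty$ for $\gamma<\rho$.
This proves (ii).

Since $\Eb Q\in\cK$, there is a sequence of terminals with $d$ external gates of strength $s$ along which the
errors in Lemma~\ref{L-absorb} tend to zero and the overlap array of the tilt of $\nu_n$ by $Y$ converges to that of
$\mu$. Given the overlaps, the variables $\log W_j(\sigma^l)$ for external $j$ have the same joint law as
\[
\sqrt s\big(g_j(x^l)+(1-\|x^l\|^2)^{1/2}z_{jl}\big)-s/2 ,
\]
where the $z_{jl}$ are independent standard Gaussians. Regard these as extra coordinates of the $l$th replica $x^l$. Integrating
them out produces \eqref{E-ideal}, and so (iii) follows from Lemma~\ref{L-sampling}(i).
\end{proof}

\section{Fractional moments}\label{S-moments}

For $t\ge0$ put $Z_t=\int\exp(\sqrt t\,g_1(x)-t\|x\|^2/2)\,d\mu(x)$. Given $\mu$, the variable $Z_\mu(S)$ has
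the same law as $Z_{s|S|}$. We write $\Eb_g$ for the expectation over the Gaussian processes alone, so that $\Eb_gZ_t=1$. Set
$\eta=v/24$, and consider parameters
\[
0<\gamma\le\min(v/8,q_1/4),\qquad y=1-\gamma,\qquad q_1/2+\eta\le\kappa\le q_1/2+2\eta .
\]
Note that $\kappa\le1$. Define
\[
\omega_\mu(t)=\log\Eb_gZ_t^y+\gamma\kappa t,\qquad \omega(t)=\Eb\,\omega_\mu(t),\qquad
\Theta_\gamma=\frac1\gamma\log\int w^{-\gamma}\,d\mu .
\]
The variable $\Theta_\gamma\in[0,\infty]$ is nondecreasing in $\gamma$. By Proposition~\ref{P-terminal}(ii), almost surely it is
finite for all small $\gamma$.

\begin{lemma}\label{L-omega}
We have $\Eb_gZ_t\log Z_t\le t/2$ and
\[
-\gamma t/2\le\omega_\mu(t)\le\gamma\min(t,\,\Theta_\gamma-\eta t).
\]
Moreover, $\omega$ is continuous, and $\omega(t)>0$ for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
The first inequality follows from the convexity of $u\log u$. Jensen's inequality gives
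\[
-\gamma\,\Eb_gZ_t\log Z_t\le\log\Eb_gZ_t^y\le0 .
\]
Hence $-\gamma t/2\le\omega_\mu(t)\le\gamma t$, and $\omega$ is continuous by dominated convergence.

For $u\ge0$ we have $u\log u\le(u-1)+(u-1)^2/2+|u-1|^3$. Furthermore,
\[
\Eb(Z_t-1)^2=\Eb\iint(e^{t\,x\cdot x'}-1)\,d\mu\,d\mu=q_1t+O(t^2)
\]
and $\Eb|Z_t-1|^3=O(t^{3/2})$. Therefore $\omega(t)\ge\gamma(\eta t-O(t^{3/2}))$ as $t\to0$.

It remains to prove the bound involving $\Theta_\gamma$. Writing $Z_t^y=Z_tZ_t^{-\gamma}$ and using the
Cameron-Martin formula, we have
\[
\Eb_gZ_t^y=\int\Eb_g\Big(\int e^{\sqrt t\,g_1(x')+t\,x\cdot x'-t\|x'\|^2/2}\,d\mu(x')\Big)^{-\gamma}d\mu(x).
\]
Restrict the inner integral to the set defining $w(x)$, and let $\bar x$ be the barycentre of $\mu$ on this set. By
Jensen's inequality the inner integral is at least $w(x)\exp(\sqrt t\,g_1(\bar x)+t(q_*/2-v/16))$. Consequently
\[
\log\Eb_gZ_t^y\le\gamma\Theta_\gamma-\gamma t\Big(\frac{q_*}2-\frac v{16}-\frac\gamma2\Big)
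\le\gamma\Theta_\gamma-\gamma t\Big(\frac{q_1}2+3\eta\Big),
\]
where we have used Proposition~\ref{P-terminal}(i).
\end{proof}

Thus $\omega$ is positive near zero and, as we will see, negative at infinity. This is the source of the repulsion
between gates. We now fix the parameters. The order of the choices matters, because we must also control rare blocks of
terminals in which a great many gates can be reversed at a profit.

Put $\theta=\eta/4$. Lemma~\ref{L-omega} has the following consequence. If an average of functions $\omega_\mu$
gives weight at most $\theta$ to the measures with $\Theta_\gamma>K$, where $K\ge0$, then
\begin{equation}\label{E-average}
\text{the value of this average at $t$ is at most }\gamma(K-\eta t/2).
\end{equation}
Choose $\gamma_0$ in the allowed range and $K_0>0$ such that $\Pb(\Theta_{\gamma_0}>K_0)\le\theta$. Put
$s_0=2K_0/\eta$ and $L_0=3s_0/2+1$. Next choose $\gamma\le\gamma_0$ and $K>0$ such that
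\begin{equation}\label{E-rare}
2\,\Pb(\Theta_\gamma>K)^\theta\le e^{-L_0-1}.
\end{equation}

\begin{lemma}\label{L-repulsion}
There are $\kappa$ in the allowed range and $s\in(0,s_0]$ such that $\lambda=\omega(s)$ is positive and
$\omega(ks)\le-4\lambda$ for all integers $k\ge2$.
\end{lemma}

\begin{proof}
First take $\kappa=q_1/2+\eta$. By \eqref{E-average} we have $\omega(t)\le\gamma(K_0-\eta t/2)$. Thus by
Lemma~\ref{L-omega} the function $\omega$ has a largest zero $s$, which lies in $(0,s_0]$, and
$\sup_{k\ge2}\omega(ks)/k<0$. Increasing $\kappa$ by $\delta$ adds $\gamma\delta ks$ to $\omega(ks)$. Any
sufficiently small $\delta>0$ now gives the result.
\end{proof}

We fix $\kappa$, $s$ and $\lambda$ as in the lemma. Define $\chi(0)=0$, $\chi(1)=\lambda$, and $\chi(k)=-4\lambda$
for $k\ge2$.

\begin{lemma}\label{L-uniform}
Let $\mu_1,\mu_2,\dots$ be independent copies of $\mu$, and put
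\[
\zeta_m=\max_{0\le k\le2e^{mL_0}}\Big(\frac1m\sum_{i=1}^m\omega_{\mu_i}(ks)-\chi(k)\Big)_+ .
\]
Then $\Eb\zeta_m\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{E-rare}, the event that $\Theta_\gamma>K$ for more than $\theta m$ of $\mu_1,\dots,\mu_m$ has probability at most
$e^{-m(L_0+1)}$. Since $\zeta_m\le2se^{mL_0}+4\lambda$, this event contributes $o(1)$. On its complement,
\eqref{E-average} shows that the terms in the maximum vanish for all $k$ beyond a bound which is independent of $m$.
For each of the remaining $k$ the variables $\omega_{\mu_i}(ks)$ are bounded and have mean $\omega(ks)\le\chi(k)$, and so
the law of large numbers applies.
\end{proof}

\section{Independent sets}\label{S-independent}

Let $\eps\in(0,1/3]$ and let $m$ be a large integer. Put
\[
\phi=\Eb\log\Eb_gZ_s^y,\qquad \ell=\Eb\,\frac{\Eb_gZ_s^y\log Z_s}{\Eb_gZ_s^y}.
\]
For fixed $\mu$ the function $\Lambda(u)=\log\Eb_gZ_s^u$ is convex. Thus $u\Lambda'(u)-\Lambda(u)$ increases from
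$0$ at $u=0$ to $\Eb_gZ_s\log Z_s\le s/2$ at $u=1$, and hence $0\le y\ell-\phi\le s/2$. Define
\[
L=3(y\ell-\phi)+3\eps\le L_0,\qquad D=\lfloor e^{mL}\rfloor,\qquad b=(L-3\gamma\kappa s)/y .
\]

Let $\Gamma$ be a cubic graph. We place $D$ gates at every vertex, and $m$ independent copies $\mu_{e,i}$ of $\mu$
at every edge $e$. For each edge $e=uu'$ and each $i$, we take independent isonormal processes indexed by the $2D$ gates at
$u$ and $u'$, and use them to define $Z_{\mu_{e,i}}$ as in \eqref{E-ideal}. Set
\[
\cZ(\Gamma)=\sum_{(S_u)}e^{-mb\sum_u|S_u|}\prod_{e=uu'}\prod_{i=1}^mZ_{\mu_{e,i}}(S_u\cup S_{u'}),
\]
where each $S_u$ ranges over the sets of gates at $u$.

\begin{proposition}\label{P-ideal}
If $m$ is sufficiently large, then for every cubic graph $\Gamma$ we have
\[
\Big|\frac ym\,\Eb\log\cZ(\Gamma)-3\lambda\,\alpha(\Gamma)\Big|\le5\eps|\Gamma| .
\]
\end{proposition}

\begin{proof}
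We first prove the upper bound. Write $k_u=|S_u|$, and $k_e=k_u+k_{u'}$ for $e=uu'$. The $y$th power of a sum is
at most the sum of the $y$th powers. Moreover, $L-yb=3\gamma\kappa s$ and $3\sum_uk_u=\sum_ek_e$. Therefore
\begin{align*}
\Eb_g\cZ(\Gamma)^y&\le\sum_{(k_u)}\prod_u\frac{e^{m(L-yb)k_u}}{k_u!}\prod_{e,i}e^{\omega_{\mu_{e,i}}(k_es)-\gamma\kappa k_es}\\
&\le e^{|\Gamma|}\max_{(k_u)}\,\exp\Big(m\sum_e(\chi(k_e)+\zeta_{m,e})\Big),
\end{align*}
where $0\le k_u\le D$ and the $\zeta_{m,e}$ are copies of $\zeta_m$.

Given $(k_u)$, let $A$ be the set of vertices $u$ such that $k_u=1$ and $k_{u'}=0$ for all neighbours $u'$. This set is
independent. An edge with $k_e=1$ either meets $A$ or shares a vertex with an edge $e'$ for which $k_{e'}\ge2$, and
each such $e'$ accounts for at most four edges. Hence $\sum_e\chi(k_e)\le3\lambda|A|\le3\lambda\alpha(\Gamma)$. By
Jensen's inequality,
\[
\frac ym\,\Eb\log\cZ(\Gamma)\le3\lambda\alpha(\Gamma)+\Big(\frac1m+\frac32\Eb\zeta_m\Big)|\Gamma| ,
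\]
and the upper bound follows from Lemma~\ref{L-uniform}.

For the lower bound, let $A$ be a largest independent set. For a gate $j$ at $u\in A$ put
$T_j=\sum_{e\ni u}\sum_i\log Z_{\mu_{e,i}}(\{j\})$. Keep only the term of $\cZ(\Gamma)$ in which each $u\in A$ uses
its best single gate and the other $S_u$ are empty. This gives
\begin{equation}\label{E-lower}
\Eb\log\cZ(\Gamma)\ge\alpha(\Gamma)\Big(\Eb\max_{j\le D}T_j-mb\Big).
\end{equation}

Given the $3m$ measures at $u$, the $T_j$ are independent and identically distributed. Put
$\Sigma=\log\Eb_ge^{yT_1}$, and tilt the conditional law of the Gaussian processes by the density $e^{yT_1-\Sigma}$. By the
law of large numbers $\Sigma/m\to3\phi$ in probability, and $T_1/m\to3\ell$ in probability under the tilted joint
law. Thus, for a set of measures whose probability tends to one, the untilted conditional probability that
$T_1\ge m(3\ell-\eps)$ is at least
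\[
\tfrac12e^{\Sigma-ym(3\ell+\eps)}\ge\tfrac12e^{-m(3(y\ell-\phi)+2\eps)}=\tfrac12e^{-m(L-\eps)}.
\]
It follows that $\max_jT_j\ge m(3\ell-\eps)$ with probability tending to one. Since $\max_jT_j\ge T_1$ and
$\Eb T_1^2=O(m^2)$, we have $\Eb\max_jT_j\ge m(3\ell-2\eps)$ for large $m$. Finally,
\[
y(3\ell-2\eps-b)=3(\phi+\gamma\kappa s)-3\eps-2y\eps\ge3\lambda-5\eps ,
\]
and so \eqref{E-lower} gives the lower bound.
\end{proof}

\begin{definition}
A \emph{construction} assigns a network $N(\Gamma)$ to each cubic graph $\Gamma$ with ordered vertices in the
following way. A copy of one fixed network is placed at each vertex, and a copy of another at each edge. The latter
is joined to the networks at the two ends of the edge by a fixed pattern of bonds. The construction is
\emph{$\eps$-faithful} with \emph{scale} $a>0$ if there is a $b'\in\Rb$ such that, for all $\Gamma$,
\[
\big|F(N(\Gamma))-a\,\alpha(\Gamma)-b'|\Gamma|\big|\le\eps a|\Gamma| .
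\]
\end{definition}

\begin{proposition}\label{P-faithful}
For every $\eps>0$ there is an $\eps$-faithful construction in which each bond and field is Gaussian or of type $\pm w$ for
some $w$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P-ideal} with $\eps'=\min(1/3,\lambda\eps/4)$ in place of $\eps$, and put $a=3\lambda m/y$.
Then $|\Eb\log\cZ(\Gamma)-a\alpha(\Gamma)|\le\eps a|\Gamma|/2$. Take a terminal $T$ as in
Proposition~\ref{P-terminal}(iii), with $d=2D$ and $\delta=\eps a/(3m)$.

At each vertex of $\Gamma$ place $D$ gates, each with a field of type $\pm B$, where $2B=m(b+3sq_1/2)$. This is
nonnegative because $yb\ge-3\gamma s$ and $\gamma\le q_1/4\le yq_1/2$. At each edge place $m$ independent copies of
$T$, whose external gates are the $2D$ gates at the two ends. After gauging the fields of these gates to be positive,
we have
\[
Z(N(\Gamma))=e^{BD|\Gamma|}\prod_{e,i}Z_{T_{e,i}}(\emptyset)\sum_{(S_u)}e^{-2B\sum_u|S_u|}
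\prod_{e=uu'}\prod_i\frac{Z_{T_{e,i}}(S_u\cup S_{u'})}{Z_{T_{e,i}}(\emptyset)} .
\]
The expected logarithm of the factor in front of the sum is a constant times $|\Gamma|$. Couple each of the
$3m|\Gamma|/2$ terminals independently with a copy of $Z_\mu$. Every gate meets $3m$ terminals, and
$-2B+3msq_1/2=-mb$. Hence the logarithm of the sum is within $3m\delta|\Gamma|/2=\eps a|\Gamma|/2$ of
$\log\cZ(\Gamma)$ in $L^1$.
\end{proof}

\section{Unit couplings}\label{S-unit}

Our aim in this section is to realize the networks of Proposition~\ref{P-faithful} inside the $\pm J$ model.

\begin{theorem}\label{T-simulation}
Let $p\in(0,1)$ and $\eps>0$. There are constants $a,\beta_0,C_0>0$ and a polynomial-time algorithm which converts a
cubic graph $\Gamma$ into a simple graph $G=G(\Gamma)$, of maximum degree three and with $C_0|\Gamma|$ vertices, such that the
following holds. For every $\beta\in[\beta_0,\infty]$ there is a rational number $b_\beta(\Gamma)$, computable from
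$\Gamma$ in polynomial time, for which
\[
\big|F_\beta(G)-a\,\alpha(\Gamma)-b_\beta(\Gamma)\big|\le\eps a|\Gamma| .
\]
The same inequality holds for $\log Z_\beta(G,J)$ in place of $F_\beta(G)$, with a probability which tends to one uniformly as
$|\Gamma|\to\infty$.
\end{theorem}

We first eliminate the Gaussian variables, the fields, and the vertices of large degree.

\begin{lemma}\label{L-clean}
For every $\eps>0$ there is an $\eps$-faithful construction with no fields and maximum degree three, in which every bond
is of type $\pm w$ for some $w>0$.
\end{lemma}

\begin{proof}
Start from Proposition~\ref{P-faithful}, applied with $\eps/4$. We make three modifications, each of which adds at most $\eps/4$
to the error.

First replace each Gaussian bond or field of variance $t$ by $k$ parallel ones of type $\pm\sqrt{t/k}$. By the
central limit theorem the sum of these can be coupled with the Gaussian so that their difference tends to zero in $L^1$ as
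$k\to\infty$. So for large $k$ the free energy changes by an arbitrarily small multiple of $|\Gamma|$.

Next, let $N$ be the resulting network, and take $M$ independent copies of it. For each field $f$ of $N$, say at the
vertex $u$, delete the $M$ copies of $f$. Add instead one new vertex, joined to the $M$ copies of $u$ by bonds of the same type
as $f$. Call the result $N'$. For each fixed configuration $r$ of the new spins, the partition function $Z(r)$ is a
product of $M$ independent copies of $Z(N)$. By the bounded differences inequality,
\[
\Eb\exp\big(t(\log Z(r)-MF(N))\big)\le e^{CM|\Gamma|t^2}
\]
for all $t$, where $C$ is independent of $M$ and $\Gamma$. There are $2^{O(|\Gamma|)}$ configurations $r$, and taking $t=M^{-1/2}$ in a union
bound gives
\[
MF(N)\le F(N')\le MF(N)+C'\sqrt M\,|\Gamma| .
\]
The scale is multiplied by $M$, and so the additional relative error is $O(M^{-1/2})$.

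Finally, replace each vertex of degree $k\ge1$ by a path on $k$ vertices whose bonds have type $\pm A$, and attach one of the
original bonds to each vertex of the path. Gauge the new bonds to be positive. The configurations which are
constant on every path contribute $Z(N')$, multiplied by $e^A$ for each new bond. Let $W$ bound the sum of the weights of
the original bonds at a vertex. If a configuration is not constant on some path, then making it agree there with the first
vertex of the path multiplies its weight by at least $e^{2A-2W}$. Hence the remaining configurations add at most
$\sum\log(1+2^ke^{2W-2A})$ to the logarithm of the partition function, the sum being over the paths. This is an
arbitrarily small multiple of $|\Gamma|$ when $A$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-simulation}]
Let $N=N(\Gamma)$ be given by Lemma~\ref{L-clean}, applied with $\eps/2$, and let $a$ be its scale. Let
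$\delta\in(0,1/4)$, and let $r$ be a large integer. By a \emph{cell} we mean a cycle of length $r+1$ with two adjacent
marked vertices. Replace each bond of $N$ of type $\pm w$ by a chain in which $k+1$ single edges alternate with
$k=\lfloor r\log\coth w\rfloor$ cells, each cell being entered and left at its marked vertices. This defines $G$, which is
simple and has maximum degree three.

Summing over the interior spins of a chain produces a factor $C_\beta e^{K_\beta\sigma\sigma'}$, where $\sigma$ and $\sigma'$
are the spins at its ends. Couplings add in parallel, and their hyperbolic tangents multiply in series. In particular
$|K_\beta|\le\beta$, and a path of length $r$ acts as a coupling of absolute value $\beta-\frac12\log r+o(1)$ as
$\beta\to\infty$. Call a cell frustrated if the product of its signs is $-1$. In the limit $\beta\to\infty$, a
frustrated cell acts as a coupling of absolute value $\frac12\log r$, and an unfrustrated one as an infinite coupling. So if
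the chain has $X$ frustrated cells then
\[
\lim_{\beta\to\infty}\tanh|K_\beta|=\Big(\frac{r-1}{r+1}\Big)^X .
\]
The variable $X$ is binomial with parameters $k$ and $(1-(2p-1)^{r+1})/2$. Thus the right side tends to
$\tanh w$ in probability as $r\to\infty$. The sign of $K_\beta$ is a product of $2k+1$ of the $J_e$ which does not
depend on $\beta$, and its mean tends to zero as $r\to\infty$.

We can therefore choose $r$ and then $\beta_0$ with the following property. Each chain can be coupled with a variable
$K$ of type $\pm w$ so that, outside of an event of probability at most $\delta$, we have $|K_\beta-K|\le\delta$ for all
$\beta\ge\beta_0$. Do this independently for all the bonds, and call a bond \emph{exceptional} if this event occurs. The
variables $K$ have the law of the couplings of $N$.

Let $\mathcal E$ be the set of exceptional bonds. For a connected component $H$ of the graph which they span, write $Z_\beta(H)$ for its
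partition function with the couplings $K_\beta$. Put
\[
\Lambda_\beta=\sum_{\text{chains}}\log C_\beta+\sum_H\log Z_\beta(H).
\]
Replace $K_\beta$ by $K$ on the other bonds, and then delete those of them which meet an exceptional bond. The
partition function now factors over the components $H$ and the rest of the graph. Comparing in the same way with $Z(N)$, we obtain
\begin{equation}\label{E-compare}
\big|\log Z_\beta(G,J)-\Lambda_\beta-\log Z(N)\big|\le C(\delta|\Gamma|+|\mathcal E|)
\end{equation}
for $\beta_0\le\beta<\infty$. Here $C$ depends only on the construction $N$.

As $\beta\to\infty$, each of the quantities $\log Z_\beta(G,J)$, $K_\beta$, $\log C_\beta$ and $\log Z_\beta(H)$ has the
form $c_1\beta+c_0+o(1)$. For the first of them $c_0=\log Z_\infty(G,J)$. The bound in \eqref{E-compare} is
independent of $\beta$, and so the terms linear in $\beta$ cancel. Thus \eqref{E-compare} also holds for
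$\beta=\infty$, if we define $\log C_\infty$ and $\log Z_\infty(H)$ to be the constant terms.

Fix $\beta\in[\beta_0,\infty]$, and distribute each $\log Z_\beta(H)$ equally among the vertices of $H$. The shares,
and the terms $\log C_\beta$, are bounded by a constant independent of $\Gamma$. The probability that the component of a given
vertex reaches distance $t$ from it is at most $3\cdot2^{t-1}\delta^t$, which tends to zero as $t\to\infty$. Hence, to any prescribed
accuracy in $L^1$, each share is a function of the bonds in a ball of bounded radius. It follows that
$(\Lambda_\beta-\Eb\Lambda_\beta)/|\Gamma|\to0$ in probability. It also follows that $\Eb\Lambda_\beta$ can be computed
to within $\delta|\Gamma|$ in polynomial time, by means of a finite table indexed by the isomorphism types of weighted balls.

Let $b_\beta(\Gamma)$ be the sum of this approximation and a rational approximation of $b'|\Gamma|$ to within
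$\delta|\Gamma|$. We have $\Eb|\mathcal E|=O(\delta|\Gamma|)$, and both $|\mathcal E|$ and $\log Z(N)$ have variance
$O(|\Gamma|)$. Thus for sufficiently small $\delta$ the two assertions of the theorem follow from \eqref{E-compare} and the faithfulness
of $N$.
\end{proof}

\section{Hardness}\label{S-hard}

We use the following consequence of the PCP theorem \cite{AK,CC}: there is an $\eta_0>0$ such that it is NP-hard to
approximate the independence number of a cubic graph $\Gamma$ to within $\eta_0|\Gamma|$. In the cited papers the error
is multiplicative, which is equivalent because $\alpha(\Gamma)\ge|\Gamma|/4$.

\begin{theorem}\label{T-hard}
For every $p\in(0,1)$ there are $\beta_0,c>0$ such that, for each $\beta\in[\beta_0,\infty]$, it is NP-hard to
approximate $F_\beta(G)$ to within $c|G|$ on graphs $G$ of maximum degree three.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T-simulation} with $\eps=\eta_0/4$, and put $c=\eta_0a/(4C_0)$. Given an approximation of
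$F_\beta(G(\Gamma))$ to within $c|G(\Gamma)|$, subtract $b_\beta(\Gamma)$ and divide by a sufficiently good rational approximation of $a$.
This yields $\alpha(\Gamma)$ to within $\eta_0|\Gamma|$.
\end{proof}

In the next theorem the algorithm is given the signs, and it is only asked to succeed on average over them.

\begin{theorem}\label{T-average}
Let $p\in(0,1)$ be rational, and let $\beta_0$ and $c$ be as in the proof of Theorem~\ref{T-hard}. Unless
${\rm NP}={\rm RP}$, there is no randomized polynomial-time algorithm with input $(G,J)$ which performs either of the following
tasks for every graph $G$ of maximum degree three.
\begin{enumerate}
\item[(i)] For a fixed $\beta\in[\beta_0,\infty]$, to output a number within $c|G|$ of $\log Z_\beta(G,J)$, with probability at
least $2/3$ over $J$ and the coins of the algorithm.
\item[(ii)] For a fixed $\beta\in[\beta_0,\infty)$, to output a configuration whose law is at expected total variation distance at most
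$ce^{-2\beta}/10$ from the Gibbs measure, the expectation being over $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to show in each case that ${\rm NP}\subseteq{\rm BPP}$, as this implies that ${\rm NP}={\rm RP}$.

For (i), draw $J$ at random and run the algorithm on $G(\Gamma)$. By the last assertion of Theorem~\ref{T-simulation},
for large $\Gamma$ the computation in the preceding proof yields $\alpha(\Gamma)$ to within $\eta_0|\Gamma|$ with probability at least
$3/5$. Taking the median of independent runs makes the probability of failure arbitrarily small.

For (ii), list the edges of a given graph $G$ as $u_1u_1',\dots,u_Mu_M'$, where $M\le3|G|/2$. Let $G_i$ be the spanning subgraph
formed by the first $i$ edges. Adding the edges one at a time gives
\[
F_\beta(G)=|G|\log2+\sum_{i=1}^M\Eb f\big(\la\sigma_{u_i}\sigma_{u_i'}\ra_{G_{i-1}}\big),
\]
where
\[
f(t)=p\log(\cosh\beta+t\sinh\beta)+(1-p)\log(\cosh\beta-t\sinh\beta).
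\]
The function $f$ is Lipschitz on $[-1,1]$ with constant at most $e^{2\beta}$. To estimate the $i$th term, draw signs for $G_{i-1}$,
estimate the correlation by repeated runs of the sampler, apply $f$, and average over independent draws of the signs. The
inaccuracy of the sampler contributes a bias of at most $2e^{2\beta}\cdot ce^{-2\beta}/10=c/5$. With polynomially many
repetitions the remaining error is, with high probability, below $c/5$ for all $i$. We thereby approximate
$F_\beta(G)$ to within $3c|G|/5$, and Theorem~\ref{T-hard} applies.
\end{proof}

\begin{remark}
For $\beta=\infty$, Theorem~\ref{T-average}(i) says that for typical signs the ground states cannot be counted to
within a factor $e^{c|G|}$. On the graphs $G(\Gamma)$ it is nevertheless easy to find a ground state. Indeed $K_\beta$ stays
bounded as $\beta\to\infty$ except on exceptional bonds, and with high probability these form components of
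logarithmic size, which can be searched exhaustively.
\end{remark}

The fields which hold the gates in place must have an essentially nonrandom absolute value, and we obtained this from the fact that
$|J_e|=1$. The weak bonds in the terminals were in turn produced from entropy, which has no effect on the ground state
energy. We do not see how to dispense with either device, and so we ask the following.

\begin{problem}\label{P-open}
Does Theorem~\ref{T-hard} hold for independent standard Gaussian couplings? For uniformly random signs, is there a $c>0$
such that it is NP-hard to approximate the expected ground state energy to within $c|G|$ on graphs of bounded
degree?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC}
M. Aizenman and P. Contucci. On the stability of the quenched state in mean-field spin-glass models.
{\it J. Stat. Phys.} {\bf 92} (1998), 765--783.

\bibitem{AK}
P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs.
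{\it Theoret. Comput. Sci.} {\bf 237} (2000), 123--134.

\bibitem{Bar}
F. Barahona. On the computational complexity of Ising spin glass models.
{\it J. Phys. A} {\bf 15} (1982), 3241--3253.

\bibitem{CIM}
H.-B. Chen, V. Issa, and J.-C. Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising
spins. arXiv:2606.16636.

\bibitem{CC}
M. Chleb\'\i k and J. Chleb\'\i kov\'a. Complexity of approximating bounded variants of optimization problems.
{\it Theoret. Comput. Sci.} {\bf 354} (2006), 320--338.

\bibitem{Der}
B. Derrida. Random-energy model: an exactly solvable model of disordered systems.
{\it Phys. Rev. B} {\bf 24} (1981), 2613--2626.

\bibitem{DFJ}
M. Dyer, A. Frieze, and M. Jerrum. On counting independent sets in sparse graphs.
{\it SIAM J. Comput.} {\bf 31} (2002), 1527--1541.

\bibitem{EA}
S. F. Edwards and P. W. Anderson. Theory of spin glasses. {\it J. Phys. F} {\bf 5} (1975), 965--974.

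\bibitem{EAdim}
{\it The Edwards-Anderson model in large dimension}. Preprint, arXiv:2612.39737.

\bibitem{AMS}
A. El Alaoui, A. Montanari, and M. Sellke. Sampling from the Sherrington-Kirkpatrick Gibbs measure via algorithmic
stochastic localization. In: {\it Proc. FOCS 2022}.

\bibitem{GSV}
A. Galanis, D. \v Stefankovi\v c, and E. Vigoda. Inapproximability of the partition function for the
antiferromagnetic Ising and hard-core models. {\it Combin. Probab. Comput.} {\bf 25} (2016), 500--559.

\bibitem{GK}
D. Gamarnik and E. C. K\i z\i lda\u g. Computing the partition function of the Sherrington-Kirkpatrick model is hard on
average. {\it Ann. Appl. Probab.} {\bf 31} (2021), 1474--1504.

\bibitem{GG}
S. Ghirlanda and F. Guerra. General properties of overlap probability distributions in disordered spin systems.
Towards Parisi ultrametricity. {\it J. Phys. A} {\bf 31} (1998), 9149--9155.

\bibitem{GJ}
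L. A. Goldberg and M. Jerrum. Inapproximability of the Tutte polynomial.
{\it Inform. and Comput.} {\bf 206} (2008), 908--929.

\bibitem{HPP}
N. Huang, W. Perkins, and A. Potechin. Hardness of sampling for the anti-ferromagnetic Ising model on random graphs.
In: {\it Proc. ITCS 2025}.

\bibitem{JS}
M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model.
{\it SIAM J. Comput.} {\bf 22} (1993), 1087--1116.

\bibitem{Pan}
D. Panchenko. {\it The Sherrington-Kirkpatrick Model.} Springer, New York, 2013.

\bibitem{PS}
L. A. Pastur and M. V. Shcherbina. Absence of self-averaging of the order parameter in the Sherrington-Kirkpatrick
model. {\it J. Stat. Phys.} {\bf 62} (1991), 1--19.

\bibitem{Sly}
A. Sly. Computational transition at the uniqueness threshold. In: {\it Proc. FOCS 2010}.

\bibitem{SS}
A. Sly and N. Sun. Counting in two-spin models on $d$-regular graphs.
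{\it Ann. Probab.} {\bf 42} (2014), 2383--2416.

\end{thebibliography}

\end{document}
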